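\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\def\Tr{\mathop{\rm Tr}}
\def\id{\mathbb{I}}

\begin{document}
\title{Matrix Product Operator Renormalization Group with a guaranteed accuracy: arbitrary spin chains and the random Ashkin-Teller model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the renormalization of Matrix Product Operators (MPO-RG), each block of a random quantum chain is reduced to its $D$ lowest eigenstates. A better order of the mergers is known, numerically, to divide the error on the ground state energy by about 4. Here the lowest eigenstates are replaced by a Krylov space of block operators. For every nearest-neighbor chain with bounded couplings, and without any assumption on the gap or on the disorder, the error per site is proved to be $O[(\ln\ln D/\ln D)^2]$. An accuracy $\delta$ therefore costs $\exp[O(\delta^{-1/2}\ln\delta^{-1})]$ operations per site, whereas the previous general bound was $\exp[O(\delta^{-1})]$. Keeping the lowest eigenstates can leave an error of order $1/\ln D$ for all orders of the mergers, so the worst-case gain is unbounded. The exponent 2 is optimal when the local dimension is allowed to grow as $\ln D$. For the $N$-color random Ashkin-Teller chain, the derivative of the energy is shown to be Lipschitz up to a logarithm, and the new algorithm converges to it even at the transition. The results are analytical and the gain is asymptotic.
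\end{abstract}

\section{Introduction}
The low-energy physics of many random quantum chains is controlled by infinite-randomness fixed points. Their universal properties follow from the Strong-Disorder Renormalization Group (SDRG), which eliminates the strongest couplings one after the other~\cite{Ma,Fisher}. Energies and other non-universal averages require more than two states per block. MPO-RG provides them~\cite{Hikihara,Goldsborough}: two neighboring blocks are merged, the Hamiltonian of the new block is diagonalized, and its $D$ lowest eigenstates are retained.

Chatelain improved this scheme by merging first the blocks that are best isolated from their neighbors~\cite{Chatelain}. The measured error on the energy of the random Ising chain dropped by a factor of about 4, and a spurious first-order transition of the 3-color Ashkin-Teller chain disappeared. Other merging criteria~\cite{Seki}, disentanglers~\cite{Evenbly} and an optimization of the tree~\cite{Hikihara2} have also been studied. In all these works the accuracy is assessed numerically.

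Guaranteed accuracies have been obtained along another line. Polynomial algorithms exist for chains with a gap or with few low-lying states~\cite{LVV,ALVV,Huang}. These hypotheses are not suited to Griffiths phases or to infinite-randomness critical points. For a general chain, the best method known to us for an error $\delta$ per site is to diagonalize disconnected segments, at a cost $\exp[O(1/\delta)]$~\cite{Huang}. The general guarantee for recent relaxation hierarchies is also exponential in $1/\delta$~\cite{Lin}. The thermal area law of Kuwahara, Alhambra and Anshu~\cite{KAA}, used at a temperature of order $\delta$, shows that $\exp[\tilde O(\delta^{-2/3})]$ states are enough, where $\tilde O$ hides logarithms. Their algorithm nevertheless takes a time $\exp[\tilde O(1/\delta)]$, and the exponent $2/3$ is optimal for high-precision approximations of Gibbs states~\cite{Kuwahara}. The algorithm of Ref.~\cite{Guo} is subexponential in the number of spins of an arbitrary graph at fixed $\delta$, which is a different question.

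We propose an MPO-RG algorithm for which both the number of states and the time per site are $\exp[\tilde O(\delta^{-1/2})]$, for any chain. Its analysis borrows three ideas from the area law of Arad, Kitaev, Landau and Vazirani~\cite{AKLV}: an energy cut-off, a Chebyshev polynomial, and the fact that a short product of local terms seldom crosses one of the bonds. What is new is a truncation that does not try to preserve the ground state. It preserves the ground state energy, for all environments of the block at once, and needs no gap.

Section 2 recalls MPO-RG and bounds the cost of an energy cut-off. The new truncation is defined and analyzed in section 3. Section 4 gives its accuracy and compares it with that of the usual truncation and with the best possible one. Section 5 deals with the Ashkin-Teller chain. No simulation is reported.

\section{Review of MPO renormalization}
\subsection{MPO formulation}
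We consider $L$ sites of dimension $d\ge2$, with open boundaries and
\begin{equation}
H=\sum_{i=1}^{L-1}v_i,\qquad v_i=\sum_{a=1}^rF_i^aG_{i+1}^a,\qquad 0\le v_i\le\gamma. \label{H}
\end{equation}
Any nearest-neighbor chain with bounded couplings takes this form, with $r\le d^2$, once fields and constants are included in the bonds. The ground state energy is denoted by $E_0$. The Hamiltonian is an MPO with matrices
\begin{equation}
\begin{pmatrix}\id&F_i&H_i\\0&0&G_i\\0&0&\id\end{pmatrix},
\end{equation}
where $F_i$ is a row, $G_i$ is a column, and $H_i=0$ initially. Merging sites amounts to multiplying their matrices. Truncating a block amounts to replacing each entry $O$ by $U^\dagger OU$, where $U$ is an isometry. A truncation preserves the form of the MPO and the inequalities $0\le v_i\le\gamma$, and it cannot lower the ground state energy.

\subsection{Cost of an energy cut-off}\label{cutoff}
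Let $H=A+v+B$, where $A$ and $B$ act on the two sides of a bond and $0\le v\le\gamma$. Let $P$ project onto the eigenstates of $A$ lying within $t\ge2\gamma$ of its lowest eigenvalue. Then \emph{the projection raises the ground state energy $E$ by at most $\gamma^2/t$.}

Indeed, shift the lowest eigenvalues of $A$ and $B$ to zero, so that $0\le E\le\gamma$. A normalized ground state satisfies $\|(A+B)\psi\|=\|(E-v)\psi\|\le\gamma$. The projector $Q=\id-P$ commutes with $A+B$, and $A+B\ge t$ on its range. Hence $q=\|Q\psi\|\le\gamma/t\le1/2$. Using $(H-E)\psi=0$, we get
\begin{equation}
\frac{\langle P\psi|H-E|P\psi\rangle}{\|P\psi\|^2}
=-\frac{\langle P\psi|v-\gamma/2|Q\psi\rangle}{1-q^2}
\le\frac{\gamma q}{2\sqrt{1-q^2}}\le\frac{\gamma^2}{t}.
\end{equation}
The number of states below the cut-off is not controlled, so a second truncation is needed.

\section{Improvement of the MPO renormalization algorithm}
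\subsection{New rule for selecting the states of a block}
The algorithm depends on an integer $w\ge4$. We set
\begin{equation}
\lambda=\ln(erw),\qquad k=\Big\lceil\frac{w\ln d}{\lambda}\Big\rceil,\qquad m=kw-1. \label{param}
\end{equation}
A block grows from the left end of the chain and initially contains one site. At the beginning of each step it is labelled $0$, its Hamiltonian is $H_0$, and the remaining sites are labelled $1,2,\ldots$ A step consists of four operations.
\begin{enumerate}
\item Apply the cut-off of section~\ref{cutoff} to $H_0$, with $t=w\gamma$.
\item Merge the block with the sites $1,\ldots,w$. The result has a Hilbert space ${\cal H}_B$ of dimension $M$ and a Hamiltonian $H_B=H_0+v_0+\ldots+v_{w-1}$.
\item Form the space of \emph{operators}
\begin{equation}
{\cal K}={\rm span}\big\{O_1O_2\cdots O_\ell:\ 0\le\ell\le m,\ O_j\in\{H_B,F_w^1,\ldots,F_w^r\}\big\},
\end{equation}
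and a basis $(e_\mu)$ of $\cal K$ such that $\Tr e_\mu^\dagger e_\nu=\delta_{\mu\nu}$.
\item Take $\cal K$ as the Hilbert space of the new block, and renormalize each block operator according to
\begin{equation}
O'_{\mu\nu}=\Tr\big(e_\mu^\dagger Oe_\nu\big). \label{rule}
\end{equation}
\end{enumerate}
When at most $w$ sites are left outside the block, the remaining Hamiltonian is diagonalized. Its lowest eigenvalue $E_{\rm RG}$ is the estimate of $E_0$.

An operator on ${\cal H}_B$ is a vector of ${\cal H}_B\otimes{\cal H}_B^*$, on which left multiplication by $O$ acts as $O\otimes\id$. Equation (\ref{rule}) is thus an ordinary truncation $U^\dagger(O\otimes\id)U$, performed after adding an inert copy of the block, as in purification methods~\cite{Verstraete}. Tracing out the copies gives a density matrix of the original chain with energy $E_{\rm RG}$. The average of any MPO in this state is obtained by renormalizing it together with $H$.

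\subsection{Number of states kept}
There are more than $(r+1)^m$ products in $\cal K$, but locality makes most of them linearly dependent. Whatever the dimension of the block $0$,
\begin{equation}
\dim{\cal K}\le\tfrac43d^{2w}e^{k\lambda}\le D:=4rw\,d^{3w}. \label{dim}
\end{equation}

To prove this, expand one of the products into monomials in the letters $H_0,v_0,\ldots,v_{w-1},F_w^a$. Since $m<kw$, each monomial contains one of the $v_j$ fewer than $k$ times. We call the smallest such $j$ the type of the monomial. For a fixed $j$, write $H_B=A+v_j+C$, where $A$ acts on the sites $0,\ldots,j$ and $C$ on the sites $j+1,\ldots,w$. The monomials of type $j$ are collected in two stages.

First, expand the product in $A$, $v_j$, $C$ and $F_w^a$, and drop the terms with $k$ or more factors $v_j$. After inserting $v_j=\sum_aF_j^aG_{j+1}^a$, each remaining term is a tensor product $u\otimes u'$. Here $u'$ acts on the sites $j+1,\ldots,w$, and $u$ is a word of length at most $m$ in $A,F_j^1,\ldots,F_j^r$ with fewer than $k$ letters $F$.

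Second, expand the letters $A$ of $u$ and keep the monomials that contain each of $v_0,\ldots,v_{j-1}$ at least $k$ times. Their sum $[u]_j$ depends only on $j$ and on the word $u$.

The space $\cal K$ is therefore contained in the span of the operators $[u]_j\otimes u'$. For each $j$, the number of words $u$ is
\begin{equation}
\sum_{n=0}^{k-1}r^n\sum_{\ell=n}^m\binom{\ell}{n}=\sum_{n=0}^{k-1}r^n\binom{kw}{n+1}\le(erw)^k=e^{k\lambda},
\end{equation}
and $u'$ belongs to a space of dimension $d^{2(w-j)}$. The sum over $j$ gives the first inequality in (\ref{dim}). The second follows from $e^{k\lambda}\le erw\,d^w$.

For later use, note that $d^w\le e^{k\lambda}$ implies $M\le\frac43e^{4k\lambda}$ at every step. Since $\frac83kw\le(ew)^k$,
\begin{equation}
\ln(2mM)\le5k\lambda. \label{logM}
\end{equation}

\subsection{Energy shift produced by one step}
Let $E$ and $E'$ be the ground state energies of the whole renormalized chain before and after a step. We show that
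\begin{equation}
0\le E'-E\le40\gamma\lambda^2/w. \label{step}
\end{equation}
The lower bound is variational. For the upper bound, it is enough to construct one trial state.

For this purpose only, apply the cut-off $t=w\gamma$ also to the part of the chain lying to the right of site $w$, and call $\cal E$ the retained space. The projected Hamiltonian $\tilde H$ on ${\cal H}_B\otimes{\cal E}$ has undergone two cut-offs, so its ground state energy satisfies $\tilde E\le E+2\gamma/w$. It is the sum of $w+1$ bonds and of two terms of spectral width at most $t$. Consequently,
\begin{equation}
y=(\tilde H-\tilde E)/\Lambda,\qquad\Lambda=(3w+1)\gamma,
\end{equation}
has its spectrum in $[0,1]$.

A ground state of $\tilde H$ has at most $M$ Schmidt vectors in $\cal E$. One of them, $\phi$, has a weight at least $1/M$. Consider the unit vector $\Phi=M^{-1/2}\,\id_B\otimes\phi$, where $\id_B$ is regarded as a state of the block and of its copy. For any function $f$,
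\begin{equation}
\langle\Phi|f(y)|\Phi\rangle=\frac1M\Tr\big[f(y)\,(\id_B\otimes|\phi\rangle\langle\phi|)\big].
\end{equation}
The eigenvalue $y=0$ thus has a weight at least $1/M^2$ in $\Phi$. This is the reason for using operators: a fixed vector of ${\cal H}_B$ may have no overlap with the ground state, but the identity always has one.

If $p$ is a polynomial of degree $m$, then $p(y)$ is a sum of products of at most $m$ factors $H_B$ or $F_w^a$, tensored with operators on $\cal E$. Hence $p(y)\Phi\in{\cal K}\otimes{\cal E}$ is an allowed trial state. As in the gap-independent analysis of the Lanczos method~\cite{KW}, we choose a Chebyshev polynomial:
\begin{equation}
p(y)=T_m\Big(\frac{1+s^2-2y}{1-s^2}\Big),\qquad s=\frac{\ln(2mM)}{2m}.
\end{equation}
For $s<1$, one has $|p|\le1$ on $[s^2,1]$ and
$p(0)\ge\frac12\big(\frac{1+s}{1-s}\big)^m\ge\frac12e^{2ms}=mM$. Separating the contributions of $y\le s^2$ and $y>s^2$ gives
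\begin{equation}
\frac{\langle\Phi|y\,p(y)^2|\Phi\rangle}{\langle\Phi|p(y)^2|\Phi\rangle}\le s^2+\frac{M^2}{p(0)^2}\le s^2+\frac1{m^2}.
\end{equation}
For $s\ge1$, the same final bound holds with $p=1$. With (\ref{logM}), we obtain
\begin{equation}
E'-E\le\frac{2\gamma}{w}+(3w+1)\gamma\,\frac{1+25k^2\lambda^2/4}{m^2}.
\end{equation}
For $w\ge4$ one has $m\ge3kw/4$, $3w+1\le13w/4$ and $\lambda^2>5$, and (\ref{step}) follows. The algorithm never needs $\cal E$, $\phi$ or $p$.

\section{Accuracy and efficiency of the different truncations}
\subsection{The new algorithm}
\begin{result}\label{R1}
For every chain (\ref{H}) and every $w\ge4$, the algorithm keeps at most $D=4rw\,d^{3w}$ states, performs $O(rD^5L)$ operations, and returns an energy such that
\begin{equation}
0\le\frac{E_{\rm RG}-E_0}{L}\le40\gamma\,\frac{\ln^2(erw)}{w^2}. \label{main}
\end{equation}
\end{result}

There are at most $L/w$ steps, so (\ref{main}) follows from (\ref{step}). The basis of $\cal K$ is built by increasing length: each new basis element is multiplied by the $r+1$ generators and the results are orthonormalized. This takes $O(rD)$ matrix products and $O(rD^2)$ scalar products of $M\times M$ matrices, and so does (\ref{rule}). As $M\le Dd^w\le D^{4/3}$, a step costs $O(rD^5)$. Operations are counted in exact arithmetic, with a cubic cost for diagonalization.

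At fixed $d$, $r$ and $\gamma$, the error per site is $O[(\ln\ln D/\ln D)^2]$. Equivalently, an error $\delta$ is reached in a time
\begin{equation}
L\,\exp\big[O\big(\delta^{-1/2}\ln\delta^{-1}\big)\big].
\end{equation}
This holds for each disorder configuration, at any point of the phase diagram. Moreover, measuring the inert copies decomposes the final state into pure matrix product states of bond dimension at most $D^{4/3}$. At least one of them has an energy not larger than $E_{\rm RG}$.

\subsection{Truncation to the lowest eigenstates}
Consider now any algorithm that keeps the $D$ lowest eigenstates after each merger, or all states if there are fewer. The order of the mergers may depend on the sample. This covers the original MPO-RG and the improved ordering of Ref.~\cite{Chatelain} (Algo.~1 and 2 with a fixed number of states), though not its perturbative variant Algo.~3, which is not variational.

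We take the critical Ising chain of that reference,
\begin{equation}
H=-\sum_iJ_i\sigma_i^z\sigma_{i+1}^z-\sum_ih_i\sigma_i^x,
\end{equation}
with independent $J_i,h_i$ uniform in $[0.5,2]$, and we add on each site an idle spin $1/2$. The idle spins are a simple substitute for the nearly free clusters of a random chain.

\begin{result}\label{R2}
Let $D=2^q$ with $2\le q\le L$. For this chain, with probability one and for every order of the mergers, truncation to the lowest eigenstates leaves an error per site of at least $0.031\,[1/(2q)-1/L]$.
\end{result}

Since there are finitely many orders, we may fix one. We show by induction that the space kept for a block of $n$ sites is a product ${\cal A}\otimes{\cal S}$. The idle factor $\cal S$ has dimension $\min(2^n,D)$, the Ising Hamiltonian has a simple spectrum on $\cal A$, and $\dim{\cal A}=1$ if $n\ge q$.

This is true for one site. After a merger, the Hamiltonian on ${\cal A}_1\otimes{\cal A}_2$ is $H_1+H_2-J\tilde\sigma^z\otimes\tilde\sigma^z$, where the $\tilde\sigma^z$ are projected edge spins. Multiplying all couplings of the first block by $c>0$ leaves ${\cal A}_1$ unchanged, and $cH_1+H_2$ is degenerate for finitely many $c$ only. The spectrum is thus almost surely simple at $J=0$. Its discriminant is a polynomial in $J$, so it is simple for almost all $J$.

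Each level then has the multiplicity $\dim{\cal S}_1\dim{\cal S}_2$. For $n<q$ this number divides $D$, and complete levels are kept. For $n\ge q$ it is at least $D$, and only the lowest level contributes. The induction is complete.

In a block of at least $q$ sites, the unique Ising state is an eigenstate of $\prod_i\sigma_i^x$. The two bonds at the edges of this block therefore have a zero average in the final state. To count these bonds, consider the maximal blocks with fewer than $q$ sites. They partition the chain, and each one shares an edge with its parent, which has at least $q$ sites. There are thus at least $L/(2q)-1$ such bonds, and the estimated energy is at least the ground state energy of the chain without them.

By the second Griffiths inequality~\cite{Ginibre}, applied to the Trotter representation, $\langle\sigma_i^z\sigma_{i+1}^z\rangle$ is a non-decreasing function of all the $J_j\ge0$. Restoring a bond therefore lowers the energy at least as much as in an isolated pair, that is by
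\begin{equation}
\sqrt{J_i^2+(h_i+h_{i+1})^2}-(h_i+h_{i+1})\ge\sqrt{16.25}-4>0.031.
\end{equation}
This proves Result~\ref{R2}. On a long chain of this type and for the same $D$, the new algorithm is more accurate by a factor at least of order $\ln D/(\ln\ln D)^2$.

\subsection{Limit on the accuracy of any truncation}
To see whether another rule could do much better, we use the $SU(n)$ Heisenberg antiferromagnet. Exchange dynamics also underlies the lower bounds of Ref.~\cite{Kuwahara}. Each site carries a label $x\in\{1,\ldots,n\}$. Let $\tau_{ij}$ exchange two sites and let $P_{ij}=(\id+\tau_{ij})/2$. The chain is made of disconnected segments of $n$ sites, inside which $v_i=P_{i,i+1}$. The totally antisymmetric state of each segment gives $E_0=0$.

\begin{result}\label{R3}
Let $D\ge2$ and let $n\ge30\ln D$ be even. Any state of this chain obtained by merging blocks two at a time, with at most $D$ states per block, has an energy per site of at least $1/(160n^2)$. The states kept are arbitrary and inert copies are allowed.
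\end{result}

Fix a segment. Going down the tree, always into the sub-block that contains more of its sites, we meet a block containing between $n/3$ and $2n/3$ of them. This splits the segment into two parts. Measuring everything else in a product basis shows that the state of the segment is a mixture of pure states of Schmidt rank at most $D$ between these parts. It suffices to bound the energy $E$ of such a state $\psi$.

\emph{A low energy forces singlets.} The operator $-\tau_{ij}$ is a product of operators $-\tau_{l,l+1}$, each appearing at most twice. The usual path argument~\cite{Diaconis} gives $\|P_{ij}\psi\|\le2\sum_l\|P_{l,l+1}\psi\|$, and so $\langle P_{ij}\rangle\le4nE$.

Define $S^{xy}=\sum_i|x\rangle\langle y|_i$ and $n_x=S^{xx}$. Each pair of labels generates an $SU(2)$ algebra. In its sector of spin $j$,
\begin{equation}
C_{xy}:=S^{xy}S^{yx}+S^{yx}S^{xy}=2j(j+1)-\tfrac12(n_x-n_y)^2\ge2j\ge|n_x-n_y|. \label{C}
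\end{equation}
The Casimir identity $\sum_{x,y}S^{xy}S^{yx}=n+4\sum_{i<j}P_{ij}$, together with $\sum_xn_x^2\ge n$, shows that the mean $\eta$ of $\langle C_{xy}\rangle$ over the pairs of labels obeys
\begin{equation}
\eta\le16nE. \label{eta}
\end{equation}

Let $\Pi_{xy}$ project onto the configurations where each part contains exactly one site with a label in $\{x,y\}$. Let $\Pi^0_{xy}$ be its spin-zero component. By (\ref{C}), $\Pi_{xy}-\Pi_{xy}^0\le C_{xy}/2$.

In a given configuration, at most $u=\sum_x|n_x-1|$ sites carry a repeated label. At least $2n^2/9-2nu/3$ pairs therefore have $\Pi_{xy}=1$. Since the mean of the $n_y$ is 1, (\ref{C}) also gives $\langle u\rangle\le n\eta$. The mean of $\langle\Pi_{xy}\rangle$ over the pairs is thus at least $4/9-4\eta/3$.

\emph{Singlets force a large $D$.} Partition the labels into $n/2$ pairs $c$. The corresponding projectors commute, and we claim that
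\begin{equation}
\Big\langle\prod_c3^{\Pi_c^0}\,2^{-\Pi_c}\Big\rangle\le D. \label{witness}
\end{equation}
Indeed, measure in each part the number of sites with a label in each pair. This commutes with the operator in (\ref{witness}) and does not increase the Schmidt rank. Each of the $\nu$ pairs with $\Pi_c=1$ then defines one qubit in each part, and $\Pi_c^0$ projects onto their singlet. A mixture of states of Schmidt rank at most $D$ has a probability at most $D2^{-l}$ of being found in $l$ given singlets~\cite{Terhal}. Each of the $2^\nu$ terms in the expansion of $\prod_c(1+2\Pi_c^0)$ has therefore an average at most $D$, which proves (\ref{witness}).

Jensen's inequality, followed by an average over the partitions into pairs, yields
\begin{equation}
\ln D\ge\frac n2\Big[\Big(\frac49-\frac{4\eta}3\Big)\ln\frac32-\frac\eta2\ln3\Big]\ge n\,(0.09-0.55\eta).
\end{equation}
For $n\ge30\ln D$ this requires $\eta\ge1/10$. By (\ref{eta}), $E\ge1/(160n)$, as announced.

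With $n\simeq30\ln D$, the error on this chain is at least of order $(\ln D)^{-2}$ for any tree, including the matrix product states of the Density Matrix Renormalization Group. Result~\ref{R1}, with $d=n$ and $r\le n^2$, gives $O[(\ln\ln D)^4(\ln D)^{-2}]$. The exponent 2 cannot therefore be improved in a bound whose dependence on $d$ is polylogarithmic.

\section{Order of the transition of the $N$-color random Ashkin-Teller chain}
The model couples $N$ Ising chains. Its Hamiltonian is $H=-\sum_iJ_iV_i-h\sum_iW_i$, with $h>0$, $\epsilon\ge0$ and
\begin{align}
V_i&=\sum_\alpha\sigma^z_{\alpha,i}\sigma^z_{\alpha,i+1}+\epsilon\sum_{\alpha<\beta}\sigma^z_{\alpha,i}\sigma^z_{\beta,i}\sigma^z_{\alpha,i+1}\sigma^z_{\beta,i+1},\nonumber\\
W_i&=\sum_\alpha\sigma^x_{\alpha,i}+\epsilon\sum_{\alpha<\beta}\sigma^x_{\alpha,i}\sigma^x_{\beta,i}.
\end{align}
Both operators have the norm $\kappa=N+\epsilon N(N-1)/2$. The $J_i$ are independent and uniform in $[a,b]$, with $0\le a<b$. Ref.~\cite{Chatelain} uses $[0,1]$. Result~\ref{R1} applies with $d=2^N$ and $\gamma=2\kappa(b+2h)$.

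By the Perron-Frobenius theorem, the ground state is unique and its energy $E(J,h)$ is smooth. A first-order transition would be a jump, as $L\to\infty$, of the disorder average
\begin{equation}
X(h)=\frac1L\sum_i\overline{\langle W_i\rangle}=-\frac1L\,\partial_h\overline E.
\end{equation}
SDRG predicts a continuous transition~\cite{Hrahsheh}. The quantum Aizenman-Wehr theorem~\cite{Greenblatt} forbids such jumps but gives no modulus of continuity, which is what is needed to control a numerical estimate.

\begin{result}\label{R4}
Let $h'=h+s$ with $0<s\le1$, and $p=s/h'$. For all $L$, $N$ and $\epsilon$,
\begin{equation}
0\le h\,[X(h')-X(h)]\le
\begin{cases}12\kappa\,p\ln(e/p)&\text{if }[a,b]=[0,1],\\
C\kappa\,s^{1/3}&\text{in general,}\end{cases} \label{modulus}
\end{equation}
where $C$ depends only on $a$ and $b$.
\end{result}

The energy is concave in $h$, so $X$ is non-decreasing. It is also homogeneous of degree one in $(J,h)$, so $hX=Y-\overline E/L$ with $Y=L^{-1}\sum_i\overline{J_i\,\partial E/\partial J_i}$. Since $[\overline E(h)-\overline E(h')]/L\le sX(h')$,
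\begin{equation}
h\,[X(h')-X(h)]\le Y(h')-Y(h).
\end{equation}
The right-hand side is bounded in the next two subsections.

\subsection{Couplings in $[0,1]$}
An integration by parts gives $Y=L^{-1}\sum_i\overline{\Gamma_i}$, where $\Gamma_i(J,h)=E(J,h)|_{J_i=1}-E(J,h)$ and $|\Gamma_i|\le\kappa$. Let $\theta=h/h'=1-p$. From $\theta E(J,h')=E(\theta J,h)$ we get
\begin{equation}
|\Gamma_i(J,h')-\Gamma_i(\theta J,h)|\le2\kappa p.
\end{equation}
A configuration $\tilde J$ with the law of $\theta J$ is obtained from $J$ by redrawing, uniformly in $[0,\theta]$, the couplings larger than $\theta$. We call these bonds defects. They occur independently with probability $p$. It remains to compare $\Gamma_i(\tilde J,h)$ with $\Gamma_i(J,h)$.

The event that $i$ is a defect contributes at most $2\kappa p$ to the mean difference. Otherwise, remove the weakest of the $n$ bonds lying between $i$ and the first defect on its right, or this defect itself if $n=0$. Nothing is removed if there is no such defect. The removed coupling is bounded, in both $J$ and $\tilde J$, by a variable $\mu_+$ with
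\begin{equation}
\overline{\mu_+}\le\sum_{n\ge0}\frac{p(1-p)^n}{n+1}=\frac{p\ln(1/p)}{1-p}\le p\ln(e/p).
\end{equation}
Do the same on the left, with a variable $\mu_-$. The piece containing $i$ now has the same couplings in $J$ and $\tilde J$, so the two values of $\Gamma_i$ coincide. Each of the four energies involved has changed by at most $\kappa(\mu_++\mu_-)$. Altogether, $Y(h')-Y(h)\le4\kappa p+8\kappa p\ln(e/p)$, which gives the first bound in (\ref{modulus}).

This bound excludes a jump of $X$, and also any power-law divergence of $dX/dh$, the analog of the specific heat.

\subsection{Couplings in an arbitrary interval}
When weak bonds are absent, we use a quantitative Imry-Ma argument, in the spirit of those developed for classical spins~\cite{Dario}. Below, $C$ denotes constants depending only on $a$ and $b$.

Let $\Delta(J)=E(J,h')-E(J,h)$ and $\varphi(J)=J\min\{1,(J-a)/u,(b-J)/u\}$, with $0<u\le(b-a)/2$. Replacing $J_i$ by $\varphi(J_i)$ in front of the derivatives, and integrating by parts, gives
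\begin{equation}
Y(h')-Y(h)\le C\kappa u-\frac1L\sum_i\overline{\varphi'(J_i)\,\Delta}.
\end{equation}
The variables $\varphi'(J_i)$ are independent, with zero mean and a variance at most $C/u$.

Divide the bonds into groups of $n=\lceil1/s\rceil$ consecutive ones, the last group being possibly shorter. Removing the two bonds that flank a group shows that $\Delta$ is within $4\kappa b+(n+1)\kappa s\le C\kappa$ of a quantity independent of the couplings of this group. By the Cauchy-Schwarz inequality, the group contributes at most $C\kappa\sqrt{n/u}$ to the sum, in absolute value. If $L>n$ there are at most $2L/n$ groups. If $L\le n$ there is only one, and we use $|\Delta|\le\kappa Ls$ instead. In both cases,
\begin{equation}
Y(h')-Y(h)\le C\kappa\big(u+\sqrt{s/u}\big).
\end{equation}
The choice $u=(b-a)s^{1/3}/2$ gives the second bound in (\ref{modulus}).

\subsection{Consequence for the renormalized averages}
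Let $X_{\rm RG}(h)$ be the estimate of $X(h)$ in the states produced by the new algorithm, and let $\delta$ be the right-hand side of (\ref{main}). Using these states as trial states at the fields $h\pm s$, with $s<h$, gives
\begin{equation}
X(h-s)-\delta/s\le X_{\rm RG}(h)\le X(h+s)+\delta/s.
\end{equation}
We insert (\ref{modulus}) and optimize over $s$. For couplings in $[0,1]$,
\begin{equation}
|X_{\rm RG}(h)-X(h)|=O\big(\sqrt{\delta\ln(1/\delta)}\big),
\end{equation}
and the error is $O(\delta^{1/4})$ for any other interval. These bounds are uniform in $L$, and in $h$ on compact subsets of $(0,\infty)$, including at the transition. Any spurious latent heat created by the truncation therefore vanishes at a known rate as $D$ grows.

\section*{Conclusions}
Replacing the lowest eigenstates of a block by a Krylov space of operators makes MPO-RG provably accurate on every nearest-neighbor chain. The logarithm of the time per site needed for an error $\delta$ decreases from $\delta^{-1}$ to $\delta^{-1/2}$, and that of the number of states from $\delta^{-2/3}$ to $\delta^{-1/2}$, up to logarithmic factors. No reordering of the usual algorithm achieves this on all chains. For the random Ashkin-Teller chain, the rounding of the transition has been bounded for all $N$ and $\epsilon$, and it is reproduced by the algorithm. The method also extends to the square lattice. Strips of width $O(1/\delta)$ are chains for which $\ln d$, $r$ and $\gamma$ are $O(1/\delta)$, so the cost is $\exp[O(\delta^{-3/2}\ln\delta^{-1})]$, against $\exp[O(\delta^{-2})]$ for square patches.

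These results have limits. The bound (\ref{main}) is informative only at very large $D$, and we make no claim about the values $D\le32$ used in Ref.~\cite{Chatelain}. Result~\ref{R2} relies on the idle spins, and Result~\ref{R3} leaves open the optimal exponent at fixed $d$. For couplings uniform in $[0,1]$, cutting the chain at its weakest bonds already gives a mean error $O[(\ln D)^{-2}]$, so the gain in exponent concerns chains without such bonds. Finally, Binder cumulants can be computed with the new rule, but their error has not been bounded. It would be useful to test numerically whether a small Krylov space, combined with the merging order of Ref.~\cite{Chatelain}, already improves them.

\end{document}
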